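\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Rm}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Birkhoff Theorem for Berwald Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwald spacetimes are the Finsler spacetimes in which free fall is governed by an affine connection. Voicu, Pfeifer and Cheraghchi showed that a four-dimensional, spatially spherically symmetric Berwald space with vanishing Finsler-Ricci scalar is flat or pseudo-Riemannian. Their proof goes through the five classes of non-Riemannian $SO(3)$-invariant Berwald structures. We give a short, self-contained proof, valid in every signature, which uses no classification. It follows a single curvature coefficient $K$, equal to $2m/r$ for the Schwarzschild metric. Two commutators in a fixed tangent space show that the Finsler function is quadratic wherever $K\neq0$. A conservation law then shows that $K$ vanishes nowhere or everywhere, and in the latter case the space is flat.
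\end{abstract}

\maketitle

\section{Spherical symmetry in Berwald Finsler gravity}

Outside a spherical body, the Einstein equations leave only one constant to be chosen, the mass. This is the Jebsen-Birkhoff Theorem \cite{Jebsen,Birkhoff}, and one may ask of any extension of general relativity whether it keeps this rigidity.

For Finsler gravity, Rutz \cite{Rutz} studied the question for linearized deviations from the Schwarzschild metric. Voicu, Pfeifer and Cheraghchi \cite{VPC} then proved an exact result: in spherical symmetry, a Finsler-Ricci flat Berwald space is flat or pseudo-Riemannian. They start from the local classification of non-Riemannian $SO(3)$-invariant Berwald structures, obtained in \cite{CPV} by integrating an overdetermined system of partial differential equations. They then impose Ricci flatness on the five resulting classes, the first of which splits into three further cases. The same classification underlies later work on Riemann metrizability \cite{VE} and on vacuum solutions which are not Ricci flat \cite{VBP}. We know of no other proof of the theorem.

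In this article we prove the theorem directly, without determining the non-Riemannian Berwald structures and without using the curvature constraints derived for them. The only differential equation on spacetime that we integrate is a scalar linear ordinary one.

Two ideas are borrowed. From \cite{CPV} we take the use of commutators of vector fields which annihilate the Finsler function. From general relativity we take the $2+2$ splitting used in coordinate-free proofs of the classical theorem \cite{Schmidt,AnWong}, together with the constancy of the Misner-Sharp mass \cite{MS} in vacuum. The main new step is Lemma \ref{lem:key}, which produces the metric from the curvature at any point where the analogue of this mass is non-zero.

Throughout, $M$ is a connected 4-dimensional manifold, $(x^a,\dot x^a)$ are induced coordinates on $TM$, and $\partial_a$, $\dot\partial_a$ are the corresponding partial derivatives. All objects are smooth.

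\subsection{Finsler functions in spherical symmetry}

Let $\mathcal A\subset TM\setminus\{0\}$ be open and conic, with non-empty fibers $\mathcal A_x$. A \emph{pseudo-Finsler function} is a function $L:\mathcal A\to\mathbb R$, positively 2-homogeneous in $\dot x$, for which $g_{ab}=\frac12\dot\partial_a\dot\partial_bL$ is non-degenerate. As in \cite{VPC}, $L$ is regarded as quadratic, or \emph{pseudo-Riemannian}, when its Cartan tensor $C_{abc}=\frac12\dot\partial_ag_{bc}$ vanishes.\footnote{Then $L=g_{ab}(x)\dot x^a\dot x^b$ holds locally on $\mathcal A$, and globally if the fibers $\mathcal A_x$ are connected. For disconnected fibers the local reading is necessary: one may multiply the Schwarzschild Finsler function by different constants on the future and on the past cones.}

Also as in \cite{VPC}, we take $M$ to be the domain of spherical coordinates $(t,r,\theta,\phi)$. Each tangent space splits as
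\begin{equation}
T_xM=B\oplus S,\qquad B=\operatorname{span}(\partial_t,\partial_r),\qquad S=\operatorname{span}(\partial_\theta,\partial_\phi).
\end{equation}
The letters $X,Y,Z$ denote vectors in $B$, or vector fields on the $(t,r)$-plane. The letters $U,V,W$ denote vectors in $S$, or vector fields on the unit sphere, whose metric is $\langle\cdot,\cdot\rangle$. We decompose a velocity as
\begin{equation}
\dot x=v+z,\qquad v\in B,\quad z\in S,\qquad s:=\tfrac12\langle z,z\rangle=\tfrac12(\dot\theta^2+\dot\phi^2\sin^2\theta).
\end{equation}
\emph{Spatial spherical symmetry} is the invariance of $L$ under the three generators of rotations of the sphere. It means that, locally on the dense subset $z\neq0$ of $\mathcal A$, we have $L=L(t,r,v,s)$. All computations with $L$ are made on this subset.

For $\xi\in T_xM$ we write $L_\xi=\xi^a\dot\partial_aL$, and we put $L_s=\partial L/\partial s$. Thus
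\begin{equation}\label{eq:LU}
L_U=\langle z,U\rangle L_s .
\end{equation}
If $L_\xi$ vanishes on a non-empty open subset of $\mathcal A_x$, then $g_{ab}\xi^b=0$ there, so $\xi=0$. Together with \eqref{eq:LU}, this gives the form in which we use non-degeneracy:
\begin{itemize}
\item[(N)] Neither $L_s$, nor any $L_X$ with $X\neq0$, vanishes on a non-empty open subset of $\mathcal A_x$.
\end{itemize}
In particular, a factor $L_s$ can be cancelled from any identity between continuous functions.

\subsection{Berwald connections in spherical symmetry}

The space $(M,L)$ is of \emph{Berwald type} if its spray coefficients $G^a=\frac14g^{ab}(\dot x^c\partial_c\dot\partial_bL-\partial_bL)$ have the form $\frac12\Gamma^a{}_{bc}(x)\dot x^b\dot x^c$. The $\Gamma^a{}_{bc}$ then define a torsion-free affine connection $\nabla$, with curvature $\Rm(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]}$. By homogeneity, $2G^a\dot\partial_aL=\dot x^a\partial_aL$. Differentiating this in $\dot x$ gives the standard identity
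\begin{equation}\label{eq:horizontal}
\delta_aL=0,\qquad \delta_a:=\partial_a-\Gamma^b{}_{ac}\dot x^c\dot\partial_b .
\end{equation}
The Finslerian curvature is defined by $[\delta_b,\delta_c]=R^a{}_{bc}\dot\partial_a$, so that $R^a{}_{bc}\partial_a=-\Rm(\partial_b,\partial_c)\dot x$. Hence \eqref{eq:horizontal} implies
\begin{equation}\label{eq:RL}
L_{\Rm(\xi,\zeta)\dot x}=0\qquad\text{for all }\xi,\zeta\in T_xM .
\end{equation}

The form of $\nabla$ in spherical symmetry is known \cite{Hohmann,CPV}, and takes a few lines to derive. Let $\nabla^0$ be the product of the flat connection of the $(t,r)$-plane and the Levi-Civita connection $\hat\nabla$ of the sphere. Symmetries of $L$ preserve $\nabla$, so $\Delta=\nabla-\nabla^0$ is a rotation invariant symmetric tensor. The rotations fixing $x$ act trivially on $B$ and as $SO(2)$ on $S$. Therefore
\begin{equation}
\Delta(X,Y)\in B,\qquad \Delta(X,U)=\alpha(X)U+\eta(X)JU,\qquad \Delta(U,V)=-\langle U,V\rangle P ,
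\end{equation}
where $J$ is the quarter turn of $S$, and the 1-forms $\alpha,\eta$ and the vector field $P$ live on the $(t,r)$-plane. Parallel transport by $\nabla^0$ along the sphere preserves $t,r,v,s$. Thus $U^a\delta_aL=0$ reads
\begin{equation}
0=L_{\Delta(U,\dot x)}=\langle z,U\rangle\big(\alpha(v)L_s-L_P\big)+\langle z,JU\rangle\,\eta(v)L_s .
\end{equation}
Taking $U=Jz$ gives $\eta=0$, by (N). Taking $U=z$ gives
\begin{equation}\label{eq:I}
L_P=\alpha(v)L_s .
\end{equation}
So, for some torsion-free connection $D$ on the $(t,r)$-plane,
\begin{equation}\label{eq:connection}
\nabla_XY=D_XY,\qquad \nabla_XU=\nabla_UX=\alpha(X)U,\qquad \nabla_UV=\hat\nabla_UV-\langle U,V\rangle P .
\end{equation}

Let $\rho$ be the Ricci tensor of $D$, which need not be symmetric, and define
\begin{equation}\label{eq:defs}
HX:=D_XP-\alpha(X)P,\qquad \beta(X,Y):=(D_X\alpha)(Y)+\alpha(X)\alpha(Y),\qquad K:=1-\alpha(P).
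\end{equation}
Note that $\beta(X,Y)-\beta(Y,X)=d\alpha(X,Y)$. The curvature of \eqref{eq:connection}, computed in Appendix \ref{app:curv}, is
\begin{equation}\label{eq:curv}
\begin{aligned}
\Rm(X,Y)Z&=\rho(Y,Z)X-\rho(X,Z)Y, &\qquad \Rm(X,Y)U&=d\alpha(X,Y)U,\\
\Rm(X,U)Y&=\beta(X,Y)U, & \Rm(X,U)V&=-\langle U,V\rangle HX,\\
\Rm(U,V)X&=0, & \Rm(U,V)W&=K\big(\langle V,W\rangle U-\langle U,W\rangle V\big).
\end{aligned}
\end{equation}
Inserting $\Rm(X,z)\dot x$ and $\Rm(X,Y)\dot x$ into \eqref{eq:RL} and using \eqref{eq:LU}, we obtain
\begin{gather}
L_{HX}=\beta(X,v)L_s, \label{eq:II}\\
\rho(Y,v)L_X-\rho(X,v)L_Y+2s\,d\alpha(X,Y)L_s=0. \label{eq:III}
\end{gather}

The function $K$ is the coefficient $a_{14}$ of \cite{VPC}. For a metric $g_{(2)}+r^2d\Omega^2$ one has $\alpha=dr/r$, $P=r\operatorname{grad}r$ and $K=2m/r$, where $m$ is the Misner-Sharp mass.

\subsection{The vacuum equation and Ricci flatness}

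The \emph{Finsler-Ricci scalar} is $R=R^a{}_{ab}\dot x^b$. On Berwald spaces, the vacuum equation of action-based Finsler gravity \cite{HPV} is $g^{ab}\dot\partial_a\dot\partial_bR=6R/L$, which holds whenever $R=0$. The converse is true under regularity assumptions on the light cones \cite{JSV,PV}, but not in general \cite{VBP}. We only need the condition $R=0$ itself.

Since $-R$ is the trace of $\xi\mapsto\Rm(\xi,\dot x)\dot x$, the formulas \eqref{eq:curv} give
\begin{equation}
-R=\rho(v,v)-2\beta(v,v)+2s\,(K-\tr H).
\end{equation}
Hence $R=0$ is equivalent to
\begin{equation}\label{eq:Ricci}
\rho(v,v)=2\beta(v,v)\quad\text{for all }v\in B,\qquad\qquad \tr H=K .
\end{equation}

\section{Ricci flat Berwald spaces}

We can now state the theorem to be proved, which is Theorem 1 of \cite{VPC}.

\begin{theorem}[Voicu, Pfeifer, Cheraghchi]\label{thm:main}
Suppose that the four-dimensional Berwald pseudo-Finsler space $(M,L)$, of any signature, is spatially spherically symmetric and satisfies $R=0$. Then either $R^a{}_{bc}=0$ on all of $\mathcal A$, or $L=g_{ab}(x)\dot x^a\dot x^b$ is pseudo-Riemannian and the metric $g_{ab}$ is Ricci flat.
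\end{theorem}

As observed in \cite{VPC}, the classical Jebsen-Birkhoff Theorem identifies the second alternative in Lorentzian signature.

\begin{corollary}
A non-flat Berwald spacetime satisfying the hypotheses of Theorem \ref{thm:main} is locally isometric to a maximally extended Schwarzschild spacetime.
\end{corollary}

The proof compares $L$ with a quadratic function. If $L$ is quadratic, the quotient $L_X/L_s$ is linear in $v$ for every $X\in B$. By \eqref{eq:I} and \eqref{eq:II}, any Berwald function has this property when $X=P$ or $X$ lies in the image of $H$. We show that, where $K\neq0$, the property extends to all of $B$ and makes $L$ quadratic. This leaves two cases: $K$ has no zeros, or $K$ vanishes identically. The hypotheses of Theorem \ref{thm:main} are in force for the rest of the section.

\subsection{Preliminary lemmas}

Fix $x\in M$. Let $E_x\subset B$ be the subspace of those vectors $X$ for which there is a linear form $X^\flat\in B^*$ with
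\begin{equation}\label{eq:flat}
L_X=X^\flat(v)\,L_s\qquad\text{on }\mathcal A_x\cap\{z\neq0\}.
\end{equation}
By (N), the form $X^\flat$ is unique and the linear map $X\mapsto X^\flat$ is injective. Equations \eqref{eq:I} and \eqref{eq:II} say that
\begin{equation}\label{eq:inE}
P\in E_x,\quad P^\flat=\alpha,\qquad\qquad HX\in E_x,\quad (HX)^\flat=\beta(X,\cdot)\quad\text{for all }X\in B.
\end{equation}
The first lemma contains an invariant version of the formula for the derivatives of $a_{14}$ in \cite{VPC}.

\begin{lemma}\label{lem:sym}
For $X,Y\in E_x$ we have $X^\flat(Y)=Y^\flat(X)$. Moreover, $dK(X)=-2\alpha(HX)$ for all $X\in B$.
\end{lemma}

\begin{proof}
The vector fields $X^a\dot\partial_a-X^\flat(v)\partial_s$ and $Y^a\dot\partial_a-Y^\flat(v)\partial_s$ annihilate $L$. So does their commutator $\big(X^\flat(Y)-Y^\flat(X)\big)\partial_s$, and (N) gives the first claim. Applied to the vectors $HX$ and $P$, it yields $\beta(X,P)=\alpha(HX)$. By \eqref{eq:defs},
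\begin{equation*}
-dK(X)=(D_X\alpha)(P)+\alpha(D_XP)=\beta(X,P)+\alpha(HX)=2\alpha(HX),
\end{equation*}
as claimed.
\end{proof}

\begin{lemma}\label{lem:quad}
If $E_x=B$, then the Cartan tensor vanishes on $\mathcal A_x$, and $H=\frac12K\,\mathrm{id}$ at $x$.
\end{lemma}

\begin{proof}
The bilinear form $h(X,Y):=X^\flat(Y)$ on $B$ is non-degenerate, and it is symmetric by Lemma \ref{lem:sym}. Consider the quadratic form $\psi=\frac12h(v,v)+s$ on $T_xM$. Equations \eqref{eq:LU} and \eqref{eq:flat} say that $dL=L_s\,d\psi$ along the fiber. Euler's theorem gives $L=L_s\psi$, and differentiating this we get $\psi\,dL_s=0$. Since $\psi\neq0$ on a dense set, $L_s$ is locally constant on the fiber. Thus $L=L_s\psi$ has $C_{abc}=0$ for $z\neq0$ and, by continuity, on all of $\mathcal A_x$.

After cancelling $L_s$, equation \eqref{eq:III} becomes a polynomial identity in $(v,s)$:
\begin{equation*}
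\rho(Y,v)h(X,v)-\rho(X,v)h(Y,v)+2s\,d\alpha(X,Y)=0 .
\end{equation*}
The coefficient of $s$ shows that $d\alpha=0$ at $x$, so $\beta$ is symmetric. The remaining terms show that $\rho(\cdot,v)$ is a multiple of $h(\cdot,v)$ for every $v$. An endomorphism which preserves every line is scalar, so $\rho=\kappa h$ for some number $\kappa$. Now the first equation \eqref{eq:Ricci} gives $2\beta=\kappa h$. As $\beta(X,Y)=h(HX,Y)$, this means $2H=\kappa\,\mathrm{id}$, and the second equation \eqref{eq:Ricci} gives $\kappa=K$.
\end{proof}

\medskip
The next lemma takes the place of the classification.

\begin{lemma}\label{lem:key}
If $K(x)\neq0$, then $E_x=B$.
\end{lemma}

\begin{proof}
Suppose not. The image of $H$ lies in $E_x$ and $\tr H=K\neq0$. So $H$ has rank one, and $B$ has a basis $e_1,e_2$ with
\begin{equation*}
E_x=\mathbb Re_1,\qquad He_1=Ke_1,\qquad He_2=0 .
\end{equation*}
Write $v=pe_1+qe_2$ and $\rho_{ij}=\rho(e_i,e_j)$. Put $\gamma=e_1^\flat\neq0$, say $\gamma(v)=\gamma_1p+\gamma_2q$. By \eqref{eq:inE}, $\beta(e_1,\cdot)=K\gamma$ and $\beta(e_2,\cdot)=0$. Hence $d\alpha(e_1,e_2)=K\gamma_2$, and the first equation \eqref{eq:Ricci} becomes
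\begin{equation}\label{eq:rho}
\rho_{11}=2K\gamma_1,\qquad \rho_{12}+\rho_{21}=2K\gamma_2,\qquad \rho_{22}=0 .
\end{equation}
By \eqref{eq:flat} and \eqref{eq:III}, the function $L$ is annihilated by the two vector fields
\begin{equation*}
\mathcal X=\partial_p-\gamma(v)\,\partial_s,\qquad
\mathcal Y=\rho_{21}\,p\,\partial_p-(\rho_{11}p+\rho_{12}q)\,\partial_q+2K\gamma_2\,s\,\partial_s .
\end{equation*}
It is therefore also annihilated by
\begin{equation*}
[\mathcal X,\mathcal Y]=\rho_{21}\partial_p-\rho_{11}\partial_q-\ell(v)\,\partial_s,\qquad
\ell(v):=2K\gamma_2\,\gamma(v)-\gamma_1\rho_{21}p+\gamma_2(\rho_{11}p+\rho_{12}q).
\end{equation*}
Since $\ell$ is linear, the vector $\rho_{21}e_1-\rho_{11}e_2$ belongs to $E_x=\mathbb Re_1$, and $\ell$ is its image under $\flat$. Thus
\begin{equation*}
\rho_{11}=0,\qquad \ell=\rho_{21}\gamma .
\end{equation*}
By \eqref{eq:rho}, the first relation gives $\gamma_1=0$, and so $\gamma_2\neq0$. The second then reads $2K\gamma_2+\rho_{12}=\rho_{21}$. Comparing with \eqref{eq:rho}, we find $\rho_{12}=0$ and $\rho_{21}=2K\gamma_2$. Consequently
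\begin{equation*}
0=\mathcal YL-\rho_{21}\,p\,\mathcal XL=2K\gamma_2\,(s+\gamma_2pq)\,L_s ,
\end{equation*}
which contradicts (N).
\end{proof}

\medskip
These three lemmas yield the analogue of mass conservation.

\begin{lemma}\label{lem:mass}
The function $K$ either has no zeros on $M$ or vanishes identically.
\end{lemma}

\begin{proof}
Regard $\alpha$ as a 1-form on $M$ which vanishes on $S$. Where $K\neq0$, Lemmas \ref{lem:key} and \ref{lem:quad} give $H=\frac12K\,\mathrm{id}$, so Lemma \ref{lem:sym} gives
\begin{equation}\label{eq:mass}
dK=-K\alpha .
\end{equation}
This equation holds trivially in the interior of the zero set of $K$. It thus holds on a dense set, hence on all of $M$. Along any curve it is a linear homogeneous ordinary differential equation for $K$. As $M$ is connected, one zero of $K$ forces $K\equiv0$.
\end{proof}

\subsection{Case 1: $K\neq0$ everywhere}

By Lemmas \ref{lem:key} and \ref{lem:quad}, the Cartan tensor vanishes on all of $\mathcal A$, that is, $L=g_{ab}(x)\dot x^a\dot x^b$. Equation \eqref{eq:horizontal} now says that $\nabla g=0$, so $\nabla$ is the Levi-Civita connection of $g$. Its Ricci tensor is then symmetric, and $R=0$ makes it vanish.

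\begin{conclusion}\label{con:1}
If $K$ has no zeros, then $L$ is the Finsler function of a Ricci flat pseudo-Riemannian metric.
\end{conclusion}

\subsection{Case 2: $K=0$ everywhere}

Here $\alpha(P)=1$, so $P\neq0$. We claim that $H=0$ at every point $x$. If $E_x=B$, this is Lemma \ref{lem:quad}. Otherwise $E_x=\mathbb RP$ by \eqref{eq:inE}. Then $HX$ is a multiple of $P$, and Lemma \ref{lem:sym} gives
\begin{equation*}
HX=\alpha(HX)P=-\tfrac12\,dK(X)P=0 .
\end{equation*}
From \eqref{eq:inE} we get $\beta=0$, hence $d\alpha=0$. By \eqref{eq:Ricci}, $\rho$ is skew-symmetric. As $\dim B=2$, the first formula \eqref{eq:curv} then reduces to $\Rm(X,Y)Z=-\rho(X,Y)Z$. On the other hand, $H=0$ means $D_XP=\alpha(X)P$, which implies $\Rm(X,Y)P=d\alpha(X,Y)P=0$. So $\rho=0$ as well, and every entry of \eqref{eq:curv} vanishes.

\begin{conclusion}\label{con:2}
If $K$ vanishes identically, then $R^a{}_{bc}=0$.
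\end{conclusion}

Lemma \ref{lem:mass} and Conclusions \ref{con:1} and \ref{con:2} prove Theorem \ref{thm:main}.

\section{Conclusion}

We have derived the Berwald version of the Jebsen-Birkhoff Theorem from three first order identities for $L$, namely \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}. The Finslerian part of the argument takes place in a single tangent space. It uses only homogeneity and non-degeneracy on an open cone, and it does not assume that the Ricci tensor of the connection is symmetric.

The passage from one point to another is made by \eqref{eq:mass}, which for a metric is the statement $dm=0$. It shows that the curvature vanishes either everywhere or nowhere on a connected chart. Overlapping charts therefore fall under the same alternative, and the theorem holds on every connected manifold covered by spherical charts. In particular, within the Ricci flat, spherically symmetric Berwald class, a flat Finslerian region cannot be joined smoothly to a Schwarzschild region of non-zero mass.

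\appendix

\section{Curvature components}\label{app:curv}

We verify \eqref{eq:curv} by the computation familiar from warped products \cite{ONeill}. As the formulas are tensorial, we may take $X,Y,Z,U,V,W$ to be coordinate vector fields, so that all brackets vanish.

By \eqref{eq:connection}, $\Rm(X,Y)Z$ is the curvature of $D$. In two dimensions, a skew bilinear map $B\times B\to B$ is determined by its trace in the first argument. Both sides of the first formula \eqref{eq:curv} are skew in $X,Y$ and have trace $\rho(Y,Z)$ in $X$, so they agree. Next, \eqref{eq:connection} and \eqref{eq:defs} give
\begin{align*}
\Rm(X,Y)U&=\big[X(\alpha(Y))-Y(\alpha(X))\big]U=d\alpha(X,Y)U,\\
\Rm(X,U)Y&=\big[X(\alpha(Y))+\alpha(X)\alpha(Y)-\alpha(D_XY)\big]U=\beta(X,Y)U,\\
\Rm(X,U)V&=\alpha(X)\hat\nabla_UV-\langle U,V\rangle D_XP-\alpha(X)\big(\hat\nabla_UV-\langle U,V\rangle P\big)=-\langle U,V\rangle HX,\\
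\Rm(U,V)X&=\alpha(X)\big(\nabla_UV-\nabla_VU\big)=0 .
\end{align*}
Finally,
\begin{equation*}
\nabla_U\nabla_VW=\hat\nabla_U\hat\nabla_VW-\alpha(P)\langle V,W\rangle U-\big(\langle U,\hat\nabla_VW\rangle+\langle V,\hat\nabla_UW\rangle+\langle\hat\nabla_UV,W\rangle\big)P .
\end{equation*}
The last term is symmetric in $U,V$. Antisymmetrizing, and inserting the curvature $\langle V,W\rangle U-\langle U,W\rangle V$ of the unit sphere, we obtain the last formula \eqref{eq:curv}.

\end{document}
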